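# A short proof of the Gaussian approximation for lossy joint source–channel coding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kostina and Verdú proved that the best code sending $k$ source letters in $n$ channel uses, with excess-distortion probability $\epsilon$, satisfies $nC-kR(d)=\sqrt{nV+k\mathcal V(d)}\,Q^{-1}(\epsilon)+\theta(n)$, with explicit bounds on $\theta(n)$. We give a short, self-contained proof of every case of their theorem. Its deepest tool is the one-dimensional Berry–Esseen inequality. The proof also lowers their ninth-moment hypothesis to a third moment, and improves their upper bound on $\theta(n)$ to the best possible $\frac12\log n+O(1)$.

## 1. The theorem

Logarithms are natural and alphabets are standard Borel. The variables $G,G',G_1,G_2$ are standard normal, and $Q(u)=\mathbb P[G>u]$. Bold letters denote blocks.

The source $\mathbf S=(S_1,\dots,S_k)$ is i.i.d. with law $P_S$. Given a distortion measure $\mathsf d\ge0$ and a level $d$, say that $\mathbf z$ *covers* $\mathbf s$ if $\sum_i\mathsf d(s_i,z_i)\le kd$. Fix $0<\epsilon<1$. A $(k,n)$ *code* is an encoder and decoder, possibly randomized, for $n$ uses of a memoryless channel $W$, whose output covers $\mathbf S$ with probability at least $1-\epsilon$. Let $k^*(n)$ be the supremum of the $k$ for which such a code exists.

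**Sources.** There are two cases.

- *Lossy.* Let $R(\cdot)$ be the rate-distortion function, and assume $\inf\{d':R(d')<\infty\}<d<\inf_z\mathbb E\,\mathsf d(S,z)$. The value $R=R(d)$ is attained by a test channel with output law $\nu$, and
$$b(s)=\int\mathsf d(s,z)^3\,\nu(dz)\quad\text{satisfies}\quad\mathbb E\,b(S)<\infty.$$
Put $\lambda=-R'(d)$ and
$$j_t(s)=-\log\int e^{-t(\mathsf d(s,z)-d)}\,\nu(dz),\qquad j=j_\lambda .$$
- *Almost lossless.* Here $S$ is discrete, $\mathsf d(s,z)=1\{s\ne z\}$, $d=0$ and $R=H(S)>0$. Put $\nu=P_S$ and $j(s)=-\log P_S(s)$, and assume $\mathbb E|j(S)|^3<\infty$.

In both cases $\mathcal V=\operatorname{Var}j(S)$ and $J=\sum_{i\le k}j(S_i)$.

**Channels.** Let $C$ be the capacity and $q$ the capacity-achieving output law. Put $\imath(x;y)=\log\frac{dW_x}{dq}(y)$, extended additively to blocks. Let $V$ be the variance of $\imath(X;Y)$ under the capacity-achieving input law $p^*$. There are three cases.

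- *Finite.* The alphabets $\mathcal A,\mathcal B$ are finite, there is no cost constraint, and $p^*$ is unique.
- *Symmetric.* There is no cost constraint, and the law of $\imath(x;Y)$ for $Y\sim W_x$ does not depend on $x$. The alphabets may be infinite if this law has a finite third absolute moment.
- *Gaussian.* The noise is additive and standard normal, and the constraint is $|\mathbf x|^2=nP$ or $|\mathbf x|^2\le nP$. Here $q=\mathcal N(0,1+P)$, $C=\frac12\log(1+P)$ and $V=\frac12\big(1-(1+P)^{-2}\big)$.

Define
$$\sigma^2=nV+k\mathcal V,\qquad\theta(n,k)=nC-kR-\sigma Q^{-1}(\epsilon),\qquad\theta(n)=\theta(n,k^*(n)).$$

**Theorem.** *For each of these sources and channels:*

**(a)** *$\theta(n)\le\frac12\log n+O(1)$ in the lossy case, and $\theta(n)\le O(1)$ in the almost lossless case.*

**(b)** *$\theta(n)\ge-\frac12\log n-O(1)$ if the channel is symmetric, Gaussian, or finite with $V>0$.*

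**(c)** *$\theta(n)\ge-O(n^{1/3})$ if the channel is finite with $V=0$.*

This contains the main theorem of Kostina and Verdú [1, Theorem 10], which assumes a ninth moment where we assume a third. Their bounds are as follows.

- In (a), they have $\bar c\log n+\log\log n+O(1)$ with a source-dependent $\bar c\ge1$, and $\frac12\log n+O(1)$ in the almost lossless case.
- In (b), they have the coefficient $|\mathcal A|-\frac12$ for general finite channels, and $\frac12$ for symmetric and Gaussian ones.
- In (c), they have $\liminf\theta(n)/\sqrt n\ge0$.

Neither coefficient $\frac12$ can be improved in general. The lossy bound in (a) is attained by finite sources over a noiseless channel [8]. Bound (b) is attained by fair bits sent almost losslessly over a binary symmetric channel [10, Theorem 52].

## 2. Earlier proofs, and what is new

Wang, Ingber and Kochman [2] found the dispersion for finite alphabets. The simplest route I know of to the full theorem combines several later papers.

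For achievability, Li and Anantharam [3] shortened the one-shot bound of [1] using their Poisson matching lemma. Mahmood, Viswanathan and Du [4] improved the resulting logarithmic term. This route still needs the estimate of distortion-ball probabilities in [5, Lemma 2]. Taşçı and Kostina [6] reworked that analysis under a sixth-moment condition. The term $\frac12\log n+O(1)$ was reached by Mahmood [7] for Gaussian sources over block erasure channels, and by Tan [8] for compression of finite sources.

For the converse, Kostina and Verdú [9] removed the symmetry assumption from the coefficient $\frac12$, building on the net of output distributions of Tomamichel and Tan [11].

The present proof replaces each substantial step of that route.

| Step | Earlier argument | Here |
|---|---|---|
| One-shot achievability | Poisson process and matching lemma [3] | An i.i.d. codebook and one union bound (Lemma 3) |
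| Distortion balls | Typical-set analysis with ninth or sixth moments [5, 6] | One tilt, with the error left random (Lemma 4) |
| Quadratic error terms | A logarithmic loss [5], a quantitative delta method [8], or $Q$-function estimates [1] | Splitting the block in half (Lemma 1) |
| Finite-channel converse | A mixture over types or a net, then optimization over types [1, 9, 11] | One explicit weight and a tangent plane (Lemma 5) |
| Gaussian output density | Noncentral chi-square density estimates [10] | Convexity in the radius (Lemma 6) |

The main contribution is this proof. To my knowledge, the lossy bound in (a) is also new for general sources, as is the sufficiency of a third moment.

Several ideas are borrowed. Lemma 2 is [1, Theorem 1], reproved here. The code in Lemma 3 is that of [3], with the Poisson arrival times replaced by $1,2,3,\dots$. Tilting is the classical way to estimate ball probabilities [12], and Tan [8] also keeps the quadratic error random. The weight in Lemma 5 is a closed-form analogue of the Gaussian-weighted net of [11]. Lemma 1 is an elementary substitute for randomized concentration inequalities [13]. An auxiliary random variable like the one in Section 7 appears in [4].

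## 3. Preliminaries

Constants $K$ may change from line to line. They, and all $O(\cdot)$ terms, depend only on the source, the channel, $d$ and $\epsilon$. Throughout, $n$ is large.

### Optimality conditions

For a finite channel, put $D_a=D(W_a\|q)$. The Kuhn–Tucker conditions [14, Theorem 4.5.1] say that $D_a\le C$, with equality when $p^*(a)>0$. Consequently
$$V=\sum_ap^*(a)V_a,\qquad\text{where }V_a=\operatorname{Var}_{Y\sim W_a}\imath(a;Y).$$

For a lossy source, define the tilted laws
$$\nu_{s,t}(dz)=e^{j_t(s)-t(\mathsf d(s,z)-d)}\,\nu(dz).$$
The following conditions are classical [15], and the Appendix proves them. Both $R$ and $\lambda$ are positive. The optimal test channel is $s\mapsto\nu_{s,\lambda}$, and its mean distortion is $d$. Finally,
$$\mathbb E\,j(S)=R,\qquad\mathbb E\,e^{j(S)-\lambda(\mathsf d(S,z)-d)}\le1\quad\text{for every }z.\tag{1}$$

By Jensen's inequality, $-\lambda d\le j(s)\le\lambda b(s)^{1/3}$, so $\mathbb E|j(S)|^3<\infty$. Multiplying the inequality in (1) over the $k$ letters gives
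$$\mathbb E\big[e^J\,1\{\mathbf z\text{ covers }\mathbf S\}\big]\le1\quad\text{for every }\mathbf z.\tag{2}$$
In the almost lossless case (2) is immediate.

### Comparing tails

We use the Berry–Esseen inequality in the following form [16]. If $T=\sum\xi_i$ is a sum of independent variables and has variance $w^2>0$, then
$$\sup_u\big|\mathbb P[T>u]-\mathbb P[\mathbb ET+wG>u]\big|\le w^{-3}\sum\mathbb E|\xi_i-\mathbb E\xi_i|^3.\tag{3}$$

Write $A\preceq A'$ if
$$\mathbb P[A>u]\le\mathbb P[A'>u]+K/\sqrt n\quad\text{for all }u.$$
This relation is transitive, and it is preserved by adding an independent variable to both sides.

Call $T$ *spread* if it falls in any interval of length $L$ with probability at most $K(1+L)/\sqrt n$. Adding an independent variable preserves this too.

Suppose $T$ is a sum of at least $n/K$ i.i.d. copies of a fixed variable with finite third absolute moment. Then (3) gives $T\preceq\mathbb ET+wG$, which is trivial when $w=0$. It also shows that $T$ is spread when $w>0$.

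The next lemma disposes of the quadratic error terms in both directions of the theorem.

**Lemma 1 (halving).** *Let $(T_1,\Delta_1)$ be independent of $(T_2,\Delta_2)$. Suppose each $T_i$ is spread, $\Delta_i\ge0$ and $\mathbb E\Delta_i=O(1)$. Then*
$$T_1+T_2+\Delta_1+\Delta_2\preceq T_1+T_2.$$

*Proof.* Put $T=T_1+T_2$. If $T\le u<T+\Delta_1+\Delta_2$, then $u-2\Delta_i<T\le u$ for $i=1$ or $i=2$. Given $(T_i,\Delta_i)$, this confines the other summand of $T$ to an interval of length $2\Delta_i$. So it has probability at most $K(1+2\mathbb E\Delta_i)/\sqrt n$. ∎

## 4. Two one-shot bounds

**Lemma 2 (converse).** *Let $\bar q$ be a finite measure on output blocks, of total mass $|\bar q|$, that dominates every $W^n_{\mathbf x}$. Put $\bar\imath(\mathbf x;\mathbf y)=\log\frac{dW^n_{\mathbf x}}{d\bar q}(\mathbf y)$. For every real $\gamma$, every $(k,n)$ code satisfies*
$$1-\epsilon\le\mathbb P[\bar\imath(\mathbf X;\mathbf Y)-J>-\gamma]+e^{-\gamma}|\bar q|.$$

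*Proof.* On the event $\bar\imath\le J-\gamma$ we have $W^n_{\mathbf x}(d\mathbf y)\le e^{J-\gamma}\bar q(d\mathbf y)$. So the probability that this event occurs and the code succeeds is at most
$$e^{-\gamma}\iint\mathbb E\big[e^J1\{\mathbf z\text{ covers }\mathbf S\}\big]\,P_{\mathbf Z|\mathbf Y}(d\mathbf z|\mathbf y)\,\bar q(d\mathbf y).$$
By (2), this is at most $e^{-\gamma}|\bar q|$. ∎

Let $\rho(\mathbf s)=\nu^k\{\mathbf z:\mathbf z\text{ covers }\mathbf s\}$.

**Lemma 3 (achievability).** *Let $\mathbf X$ be a random admissible input block, independent of $\mathbf S$, whose output $\mathbf Y$ has law at most $\kappa q^n$. Then some encoder and decoder fail with probability at most*
$$\mathbb E\min\Big\{1,\ \frac{\kappa\,e^{-\imath(\mathbf X;\mathbf Y)}}{\rho(\mathbf S)}\Big\}.$$

*Proof.* Draw pairs $(\mathbf X_m,\mathbf Z_m)$, $m=1,2,\dots$, independently from $P_{\mathbf X}\times\nu^k$. The encoder sends $\mathbf X_N$, where $N$ is the first index such that $\mathbf Z_N$ covers $\mathbf S$. The decoder outputs $\mathbf Z_m$ for the $m$ that uniquely maximizes
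$$e^{\imath(\mathbf X_m;\mathbf Y)}/m.$$
Each uses index $1$ when its rule selects no index.

Source blocks with $\rho=0$ are counted as failures by the stated bound. For the others, $N$ is geometric with mean $1/\rho(\mathbf S)$. The variable $I=\imath(\mathbf X_N;\mathbf Y)$ has the law of $\imath(\mathbf X;\mathbf Y)$ and is independent of $(\mathbf S,N)$.

Condition on $\mathbf S,N,\mathbf X_N,\mathbf Y$. Every other channel codeword is distributed as a fresh copy $\bar{\mathbf X}$ of $\mathbf X$. By the union bound, the conditional failure probability is at most
$$\sum_{m\ge1}\mathbb P_{\bar{\mathbf X}}\big[Ne^{-I}e^{\imath(\bar{\mathbf X};\mathbf Y)}\ge m\big]\le Ne^{-I}\,\mathbb E_{\bar{\mathbf X}}\,e^{\imath(\bar{\mathbf X};\mathbf Y)}\le\kappa Ne^{-I}.$$
The first step uses $\sum_{m\ge1}1\{u\ge m\}\le u$. The second holds almost surely because $\mathbb E\,e^{\imath(\bar{\mathbf X};\mathbf y)}$ is the density of the output law with respect to $q^n$.

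Average $\min\{1,\kappa Ne^{-I}\}$ over $N$ using Jensen's inequality, and then over the other variables. Some codebook does at least as well as the average. ∎

## 5. Distortion balls

In this section the source is lossy. Discard the null set on which $b(s)=\infty$.

For $t>0$ and $Z\sim\nu_{s,t}$, differentiating under the integral shows that $\mathsf d(s,Z)-d$ has mean $\partial_tj_t(s)$ and variance $v_t(s)=-\partial_t^2j_t(s)$. Reweighting by a decreasing function of $\mathsf d$ cannot raise the mean of $\mathsf d^3$, so $\mathbb E\,\mathsf d(s,Z)^3\le b(s)$. Since $|u-u'|^3\le u^3+u'^3$ for $u,u'\ge0$, Jensen's inequality gives
$$v_t(s)\le b(s)^{2/3},\qquad\mathbb E\,|\mathsf d(s,Z)-\mathbb E\,\mathsf d(s,Z)|^3\le2b(s).\tag{4}$$

Define
$$M=\sum_{i\le k}\partial_tj_t(S_i)\Big|_{t=\lambda},\qquad B=\sum_{i\le k}b(S_i).$$
The terms of $M$ have mean zero, because the optimal test channel has mean distortion $d$. They are bounded in absolute value by $d+b(S_i)^{1/3}$, so they have finite variance.

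**Lemma 4.** *With probability $1-O(k^{-1/2})$,*
$$-\log\rho(\mathbf S)\le J+\tfrac12\log k+K\,\frac{M^2+B}{k}.$$

*Proof.* Let $v(s)=\min\{1,\min_{|t-\lambda|\le\lambda/2}v_t(s)\}$. This is positive unless $\mathsf d(s,\cdot)$ is $\nu$-a.e. constant, in which case $\nu_{s,\lambda}=\nu$. That cannot happen for almost every $s$, since $R>0$. So $a=\frac12\mathbb E\,v(S)$ is positive.

By the inequalities of Chebyshev and Markov, with probability $1-O(k^{-1/2})$ we have
$$\sum v(S_i)\ge ak,\qquad|M|\le ak\lambda/2,\qquad15B\le(ak)^{3/2}.\tag{5}$$
Fix a source block satisfying (5), and put $g(t)=\sum j_t(S_i)$. Then $g(\lambda)=J$, $g'(\lambda)=M$, and $g''\le-ak$ on $[\lambda/2,3\lambda/2]$. Hence $g'$ vanishes at a point $\tau$ of this interval with $|\tau-\lambda|\le|M|/(ak)$. By concavity,
$$g(\tau)\le J+M^2/(ak).$$

Draw independent $Z_i\sim\nu_{S_i,\tau}$ and put $D=\sum(\mathsf d(S_i,Z_i)-d)$. Its mean is $g'(\tau)=0$. By (4), (5) and Hölder's inequality, its variance $w^2$ satisfies
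$$ak\le w^2\le k^{1/3}B^{2/3}.$$
Let $L=15B/w^2$, so that $L\le w$ by (5). Since $\mathbb P[-u<G\le0]\ge u/3$ for $0\le u\le1$, (3) and (4) give
$$\mathbb P[-L<D\le0]\ge\frac{L}{3w}-\frac{4B}{w^3}=\frac{B}{w^3}\ge\frac1{\sqrt k}.$$
Undoing the tilt,
$$\rho(\mathbf S)=e^{-g(\tau)}\,\mathbb E\big[e^{\tau D}1\{D\le0\}\big]\ge e^{-g(\tau)-\tau L}/\sqrt k.$$
Finally, $\tau L\le\frac{3\lambda}{2}\cdot\frac{15B}{ak}$. ∎

## 6. The channel

### Finite channels

The encoder may choose the composition of its codeword according to the source block. We therefore need a single tail bound that holds for all codewords and all thresholds.

Let $\hat p_{\mathbf y}$ be the empirical distribution of $\mathbf y$. On $\mathbb R^{\mathcal B}$ use the inner product $\langle u,u'\rangle=|\mathcal B|^{-1}\sum_yu(y)u'(y)$ and its norm $\|\cdot\|$. Define
$$\bar q(\mathbf y)=q^n(\mathbf y)\exp\big(n\|\hat p_{\mathbf y}-q\|^2\big).$$

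**Lemma 5.** *The mass of $\bar q$ is at most $3$. Uniformly in $\mathbf x\in\mathcal A^n$, for $\mathbf Y\sim W^n_{\mathbf x}$,*
$$\bar\imath(\mathbf x;\mathbf Y)\preceq nC+\Gamma.\tag{6}$$
*Here $\Gamma=\sqrt{nV}\,G$ if $V>0$. If $V=0$, then $\Gamma=n^{1/3}U$, where $U\ge0$ has a fixed law with finite mean.*

*Proof.* **Mass.** Under $q^n$, Hoeffding's inequality shows that $H_y=n(\hat p_{\mathbf Y}(y)-q(y))^2$ satisfies $\mathbb P[H_y>u]\le2e^{-2u}$. Hence $\mathbb E\,e^{H_y}\le1+\int_0^\infty2e^{-u}du=3$. The exponent in $\bar q$ is the average of the $H_y$, so $|\bar q|\le3$ by convexity.

**Using uniqueness.** Let $p$ be the empirical distribution of $\mathbf x$. Put
$$r=|p-p^*|,\qquad\mu=pW-q,\qquad\delta(h)=\sum_ah(a)(C-D_a)\quad(h\in\mathbb R^{\mathcal A}).$$
Then $\|\mu\|=O(r)$, $\delta(p^*)=0$ and $0\le\delta(p)\le C$.

Consider the closed cone of vectors $h$ that sum to zero and are nonnegative off the support of $p^*$. Suppose such an $h$ has $hW=0$ and $\delta(h)=0$. For small $t>0$, the input law $p^*+th$ then has output law $q$ and mutual information $C$. So $h=0$ by uniqueness.

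By compactness and homogeneity, $|h|\le K(\|hW\|+|\delta(h)|)$ on the cone. Taking $h=p-p^*$ and using $\delta(p)^2\le C\delta(p)$, we obtain a constant $\alpha>0$ such that
$$\delta(p)+\|\mu\|^2\ge\alpha r^2.\tag{7}$$
(Related quadratic bounds are studied in [10, 17].)

**The tangent plane.** Let $e_y$ be the point mass at $y$. The inequality $\|u\|^2\ge2\langle u,\mu\rangle-\|\mu\|^2$, applied to $u=\hat p_{\mathbf Y}-q$, gives
$$\bar\imath(\mathbf x;\mathbf Y)-nC\le T:=\sum_{i\le n}\Big(\imath(x_i;Y_i)-C-2\langle e_{Y_i}-q,\mu\rangle+\|\mu\|^2\Big).$$
The summands are independent and uniformly bounded, and each differs from $\imath(x_i;Y_i)-C$ by $O(r)$. Therefore, by (7),
$$\mathbb ET=-n\delta(p)-n\|\mu\|^2\le-\alpha nr^2,\qquad w^2:=\operatorname{Var}T=nV+O(nr).$$
It remains to show $T\preceq\Gamma$.

**The case $V>0$.** Choose a constant $r_0>0$ such that $w^2\ge nV/2$ whenever $r\le r_0$. For such $r$, apply (3), then the bound $|w-\sqrt{nV}|\le K\sqrt n\,r$, and complete the square:
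$$T\preceq wG-\alpha nr^2\le\sqrt{nV}\,G+K\sqrt n\,r|G|-\alpha nr^2\le\sqrt{nV}\,G+\frac{K^2}{4\alpha}G^2.$$
Write $G=(G_1+G_2)/\sqrt2$ with $G_1,G_2$ independent. Since $G^2\le G_1^2+G_2^2$, Lemma 1 removes the last term.

For $r>r_0$, put $u_0=-\alpha nr_0^2/2$. Chebyshev's inequality gives $\mathbb P[T>u_0]=O(1/n)$ and $\mathbb P[\Gamma\le u_0]=O(1/n)$. Together these give $T\preceq\Gamma$.

**The case $V=0$.** For $u>0$ we have $(u+\alpha nr^2)^2\ge u^{3/2}(\alpha nr^2)^{1/2}$. So Chebyshev's inequality gives
$$\mathbb P[T>u]\le\frac{Knr}{(u+\alpha nr^2)^2}\le K'\Big(\frac{n^{1/3}}{u}\Big)^{3/2}.$$
Take $U$ with $\mathbb P[U>u]=\min\{1,K'u^{-3/2}\}$ for $u>0$. ∎

### The Gaussian channel

By rotation invariance, the law of $\imath(\mathbf x;\mathbf Y)$ is the same for all $\mathbf x$ with $|\mathbf x|^2=nP$. Taking $\mathbf x=(\sqrt P,\dots,\sqrt P)$ shows that it is the law of a sum of $n$ independent copies of
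$$C+\frac{P(1-G^2)+2\sqrt P\,G}{2(1+P)}.\tag{8}$$
This variable has mean $C$ and variance $V$.

**Lemma 6.** *If $\mathbf X$ is uniform on the sphere of radius $r_0=\sqrt{nP}$, its output law is at most $Kq^n$.*

*Proof.* Let $\boldsymbol\Omega$ be uniform on the unit sphere, and let $f_r$ be the output density for the input $r\boldsymbol\Omega$. Then
$$f_r(\mathbf y)=f_0(\mathbf y)\,e^{-r^2/2}\,\mathbb E\,e^{r\,\boldsymbol\Omega\cdot\mathbf y}.$$
Fix $\mathbf y$. The last factor is log-convex in $r$, so for some real $\beta$ and all $r\ge0$,
$$\log f_r(\mathbf y)\ge\log f_{r_0}(\mathbf y)+\beta(r-r_0)-\tfrac12(r-r_0)^2.$$
Hence $f_r(\mathbf y)\ge e^{-1/2}f_{r_0}(\mathbf y)$ throughout one of the intervals $[r_0-1,r_0]$ and $[r_0,r_0+1]$.

The density of $q^n$ is $\mathbb E\,f_{|\mathbf X'|}(\mathbf y)$, where $\mathbf X'$ has i.i.d. $\mathcal N(0,P)$ entries. By the central limit theorem, $|\mathbf X'|-r_0$ converges in law to $\mathcal N(0,P/2)$. So $|\mathbf X'|$ lies in each of the two intervals with probability at least a constant $c>0$. Thus $\mathbb E\,f_{|\mathbf X'|}(\mathbf y)\ge c\,e^{-1/2}f_{r_0}(\mathbf y)$. ∎

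## 7. Proof of the theorem

If $C=0$, the output is independent of the input, so $k^*(n)$ and $\theta(n)$ do not depend on $n$. They are finite by Lemma 2, with $\bar q=q^n$ and $\gamma=kR/2$, and the law of large numbers.

Now assume $C>0$ and consider only $k\ge nC/(2R)$. In this range
$$\theta(n,k+1)-\theta(n,k)=-R+O(n^{-1/2}),\tag{9}$$
so $\theta(n,\cdot)$ decreases in bounded steps. Until the final paragraph, the Gaussian constraint is $|\mathbf x|^2=nP$.

### Necessary condition for a code

For a finite channel, take $\bar q$ and $\Gamma$ from Lemma 5. For a symmetric or Gaussian channel, take instead $\bar q=q^n$ and $\Gamma=\sqrt{nV}\,G$. Then (6) holds by (3), because $\imath(\mathbf x;\mathbf Y)$ has the law of one fixed i.i.d. sum.

Suppose a $(k,n)$ code exists. Apply (6) conditionally on $(\mathbf S,\mathbf X)$, and then apply (3) to $-J$:
$$\bar\imath(\mathbf X;\mathbf Y)-J\preceq nC+\Gamma-J\preceq nC-kR+\Gamma+\sqrt{k\mathcal V}\,G',$$
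where $\Gamma$, $J$ and $G'$ are independent. Lemma 2 with $\gamma=\frac12\log n$ gives
$$1-\epsilon-O(n^{-1/2})\le\mathbb P\Big[nC-kR+\tfrac12\log n+\Gamma+\sqrt{k\mathcal V}\,G'>0\Big].\tag{10}$$
If $k>2nC/R$, the right side is $O(k^{-1/2})$ by Markov's inequality, which is impossible for large $n$. So $k^*(n)\le2nC/R$, and $\sigma=O(\sqrt n)$.

When $\Gamma=\sqrt{nV}\,G$, the random part of (10) is $\mathcal N(0,\sigma^2)$. Hence, even if $\sigma=0$,
$$nC-kR+\tfrac12\log n\ge\sigma Q^{-1}\big(\epsilon+O(n^{-1/2})\big)=\sigma Q^{-1}(\epsilon)-O(1).$$
That is,
$$\theta(n,k)\ge-\tfrac12\log n-O(1).\tag{11}$$

When $\Gamma=n^{1/3}U$, we obtain
$$\theta(n,k)\ge-O(n^{1/3}).\tag{12}$$
Indeed, if $\mathcal V>0$, deleting $\Gamma$ changes the right side of (10) by at most $\mathbb E\Gamma/\sqrt{k\mathcal V}=O(n^{-1/6})$. The preceding computation then applies with $n^{-1/6}$ in place of $n^{-1/2}$. If $\mathcal V=0$, (12) follows from (10) and Markov's inequality for $\Gamma$.

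### Sufficient condition for a code

Let $k\le2nC/R$. Put $\ell=\frac12\log n$ in the lossy case and $\ell=0$ in the almost lossless case. We show that, for some constant $K_0$,
$$\theta(n,k)\ge\ell+K_0\quad\Longrightarrow\quad\text{a }(k,n)\text{ code exists}.\tag{13}$$

In Lemma 3, take $\mathbf X$ i.i.d. with law $p^*$, or uniform on the sphere for the Gaussian channel. Then $\kappa=1$ in the first case, and $\kappa=O(1)$ in the second by Lemma 6. The bound depends on $I=\imath(\mathbf X;\mathbf Y)$ only through its law. So, using (8) in the Gaussian case, we may take $I$ to be a sum of $n$ i.i.d. terms with mean $C$ and variance $V$, independent of $\mathbf S$.

Let $\eta$ be an independent exponential variable of mean $1$, so that $\min\{1,e^{-u}\}=\mathbb P[\eta>u]$. By Lemmas 3 and 4, some encoder and decoder fail with probability at most
$$\mathbb P[\eta+\log\kappa-\log\rho(\mathbf S)-I>0]\le\mathbb P[J-I+\Delta>-\ell]+O(n^{-1/2}),\tag{14}$$
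where
$$\Delta=\eta+K+K(M^2+B)/k,\qquad\mathbb E\Delta=O(1).$$
In the almost lossless case $\rho(\mathbf S)=e^{-J}$, so (14) holds with $M=B=0$.

If $V=\mathcal V=0$, then $J-I=-\theta(n,k)$ almost surely. Markov's inequality for $\Delta$ gives (13).

Otherwise, split the source letters and the channel terms into halves, equal up to rounding. Write $J=J_1+J_2$, and likewise for $I$, $M$ and $B$. Both variables $T_i=J_i-I_i$ are spread. Since $M^2\le2M_1^2+2M_2^2$, we have $\Delta\le\Delta_1+\Delta_2$, where
$$\Delta_1=\eta+K+K(2M_1^2+B_1)/k,\qquad\Delta_2=K(2M_2^2+B_2)/k.$$
These have bounded means, and the two pairs $(T_i,\Delta_i)$ are independent. Lemma 1 and (3) give
$$J-I+\Delta\preceq J-I\preceq kR-nC+\sigma G.$$
So the right side of (14) is at most
$$Q\Big(Q^{-1}(\epsilon)+\frac{\theta(n,k)-\ell}{\sigma}\Big)+O(n^{-1/2}).$$
Since $\sigma=O(\sqrt n)$, this is at most $\epsilon$ once $\theta(n,k)-\ell$ exceeds a large enough constant. This proves (13).

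### Conclusion

As $k$ runs from $nC/(2R)$ to $2nC/R$, the quantity $\theta(n,k)$ falls from $nC/2+O(\sqrt n)$ to $-nC+O(\sqrt n)$. Let $k_0$ be the last $k$ with $\theta(n,k)\ge\ell+K_0$. By (13), $k^*(n)\ge k_0$. By (9),
$$\theta(n)\le\theta(n,k_0)\le\ell+O(1).$$
This is (a). Parts (b) and (c) are (11) and (12) at $k=k^*(n)$.

For the constraint $|\mathbf x|^2\le nP$, use Shannon's device of appending one coordinate that raises the energy of each codeword to $(n+1)P$. With subscripts indicating the constraint, this gives
$$k^*_{=}(n)\le k^*_{\le}(n)\le k^*_{=}(n+1).$$
Since $\theta(n,\cdot)$ is decreasing and $\theta(n+1,k)-\theta(n,k)=O(1)$, both (a) and (b) carry over. ∎

## Appendix: the rate-distortion optimality conditions

If $R=0$, the optimal reproduction is independent of $S$, which contradicts $d<\inf_z\mathbb E\,\mathsf d(S,z)$. So $R>0$. By convexity,
$$R(d')+\lambda(d'-d)\ge R\quad\text{for all }d'.\tag{15}$$
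The number $d'=\mathbb E\int\mathsf d(S,z)\,\nu(dz)$ is finite, exceeds $d$, and has $R(d')=0$. So $\lambda>0$.

For a reproduction law $\nu'$, put
$$F(\nu')=-\mathbb E\log\int e^{-\lambda(\mathsf d(S,z)-d)}\,\nu'(dz).$$
The Gibbs variational principle says that
$$F(\nu')=\min_{P_{Z|S}}\Big\{D(P_{Z|S}\|\nu'\mid P_S)+\lambda\big(\mathbb E\,\mathsf d(S,Z)-d\big)\Big\},$$
and that a finite minimum is attained only by the tilted kernel.

The divergence is at least the mutual information of $S$ and $Z$. So (15) shows that the expression in braces is always at least $R$. For $\nu'=\nu$ and the optimal test channel, it equals $R+\lambda(\mathbb E\,\mathsf d(S,Z)-d)\le R$. Hence that test channel has mean distortion $d$ and equals $\nu_{s,\lambda}$, and $\mathbb E\,j(S)=F(\nu)=R=\min F$.

Finally, fix $z$ and put $A=e^{j(S)-\lambda(\mathsf d(S,z)-d)}$. With $e_z$ the point mass at $z$, and $0<t\le\frac12$,
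$$0\ge\frac{F(\nu)-F((1-t)\nu+te_z)}{t}=\mathbb E\,\frac{\log(1+t(A-1))}{t}.$$
The integrand is at least $-2\log2$ and increases to $A-1$ as $t\downarrow0$. Monotone convergence gives $\mathbb EA\le1$, which completes the proof of (1). ∎
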